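\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{exa}[teor]{Example}
\newcommand{\bpf}{\begin{IEEEproof}}
\newcommand{\epf}{\end{IEEEproof}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Equally-spaced polynomials and the classification of cyclic codes that achieve capacity on erasure channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a cyclic code of length $n$ over an arbitrary field, with parity-check polynomial $f$; repeated roots are allowed. We show that the expected rank of a random set of coordinates of $C$ is given, up to an error $\eps n$, by an explicit formula in the degrees of the polynomials $\gcd(f(x),u(x^{n/d}))$. Here $u(y)$ divides $y^d-1$, and $d$ runs through the divisors of $n$ below a bound that depends only on $\eps$. This yields a necessary and sufficient condition for a sequence of cyclic codes to achieve capacity on the erasure channel under symbol-wise decoding: the only obstruction is a large subcode in common with a direct sum of short cyclic codes. Earlier results gave sufficient conditions in terms of automorphisms that fix a coordinate, whereas our proof uses nothing but the cyclic shift. It also covers semisimple abelian codes. As consequences, we classify the capacity-achieving irreducible cyclic codes, and we obtain an approximate form of Chebotarev's theorem on Fourier minors in every characteristic.
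\end{abstract}

\section{\label{Sint}Introduction}
Few cyclic codes appear to have a large automorphism group. Following a suggestion in \cite[Section 3.5]{charpin}, Hollmann \cite{holl} studied the irreducible cyclic codes with permutation automorphisms beyond those generated by the cyclic shift and the Frobenius map. These {\em non-standard\/} codes have now been classified by Feng, Hollmann, Li, and Xiang \cite{fhlx}. They all derive from a handful of families, in line with the conjecture of Berger and Charpin that almost all cyclic codes are standard.

One of the strongest reasons to want a large group is the theorem of Kudekar et al.\ \cite{kkmpsu} that codes with a doubly transitive group achieve capacity on the erasure channel. Since cyclic codes rarely have such a group, the question arises which cyclic codes achieve capacity. In \cite[Conjecture 33]{kkmpsu} it was proposed that transitive binary codes do so whenever their minimum distance and dual distance tend to infinity. Kumar, Calderbank, and Pfister \cite{kcp} proved that it suffices that the orbits of a point stabilizer on the remaining coordinates become long. They applied this to the Frobenius map, for cyclic codes over $\bbF_q$ of suitable lengths coprime to $q-1$. Natarajan and Krishnan \cite{nk} used the same criterion for certain abelian codes. The criterion says nothing about standard codes whose length has a fixed prime factor, nor about codes whose only known automorphisms are shifts, as is typical when $q\equiv 1\bmod n$.

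Here we answer the question for all cyclic codes, of any length and over any field. Keep each coordinate of a code $C$ of length $n$ and rate $R$ with probability $t$, and let $n\rho_C(t)$ be the expected rank of the coordinates kept. Achieving capacity means that $\rho_C(R)$ is close to $R$. For a divisor $u(y)$ of $y^d-1$, let $B_u$ be the cyclic code of length $d$ with parity-check polynomial $u$. Our main result states that if $C$ is cyclic with parity-check polynomial $f$, then, with an error of at most $\eps$,
\begin{equation}\label{Eintro}
\rho_C(t)\approx\min_{d\mid n,\ d\leq D(\eps)}\ \min_{u\mid y^d-1}\Big(\rho_{B_u}(t)+R-\frac{\deg\gcd(f(x),u(x^{n/d}))}{n}\Big).
\end{equation}
The bound $D(\eps)$ does not depend on $n$, on the field, or on the code. It follows that cyclic codes achieve capacity if and only if, for every fixed $d$, no equally-spaced polynomial $u(x^{n/d})$ shares with $f$ a factor of degree exceeding $(\rho_{B_u}(R)+o(1))n$. Equally-spaced polynomials also underlie one of the non-standard families in \cite{holl}. So extra automorphisms are never needed for capacity, and the one obstruction comes from a family of codes that has many of them.

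As in \cite{kkmpsu}, we combine the area theorem with an estimate for influences. The new difficulty is that, without a point stabilizer, some coordinates may have a large influence on the recovery of a given symbol. We show that such coordinates can always be accounted for by a single short cyclic code. We borrow Friedgut's junta argument \cite{fri}, the idea of taking several disjoint ``looks'' at the same symbols from Reeves and Pfister \cite{rp}, and the use of canonical maximizers in the style of Harder and Narasimhan \cite{hn}.

Section~\ref{Snot} fixes the notation. In Section~\ref{Ses} we prove the easy inequality in (\ref{Eintro}), and we observe that it already refutes the conjecture from \cite{kkmpsu} mentioned above. The converse inequality is prepared in Sections~\ref{Sinf}, \ref{Sbox}, and~\ref{Ssub}, and is proved in Section~\ref{Sclass}, together with the classification. Section~\ref{Scases} treats several families of codes, and Section~\ref{Sdis} lists what remains open. Apart from the hypercontractive inequality, the proofs use only elementary facts.

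\section{\label{Snot}Notation and preliminaries}
We write $[L]=\{0,1,\ldots,L-1\}$. Throughout, $\bbF$ is a field and $G$ is a finite abelian group of order $n$, written additively, subject to the following standing assumption:
\begin{quote}
if $\bbF$ has characteristic $p>0$, then the Sylow $p$-subgroup of $G$ is cyclic.
\end{quote}
This always holds for $G=\bbZ_n$, it holds whenever $p\nmid n$, and it passes to subgroups. A {\em $G$-code\/} is a subspace $C$ of $\bbF^G$ that is invariant under translations, that is, an ideal of the group algebra $\bbF[G]$. Its rate is $R(C)=\dim(C)/n$. The $\bbZ_n$-codes are the cyclic codes of length $n$. If $K\leq G$, then Maschke's theorem, applied to the part of $K$ of order prime to the characteristic, gives
\begin{equation}\label{Ering}
\bbF[K]\cong A_1\times\cdots\times A_b,\qquad A_a=\bbF_a[z]/(z^e).
\end{equation}
Here the $\bbF_a$ are finite field extensions of $\bbF$, and $e$ is the order of the Sylow $p$-subgroup of $K$ (with $e=1$ in characteristic zero). In particular, there are only finitely many $K$-codes.

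All dimensions are over $\bbF$. For subspaces $T,V$ of a common space we put
\[[T:V]=\dim T-\dim(T\cap V)=\dim\big((T+V)/V\big),\]
which is non-decreasing in $T$. Let $\Omega$ be a finite set and let $V$ be a subspace of $\bbF^\Omega$. For $X,S\subseteq\Omega$, we let $V|_X$ be the restriction of $V$ to $X$, and $V(S)$ the subspace of words of $V$ that vanish on $S$. We define
\[\rk_V(X)=\dim V|_X,\qquad \rk_V(X\mid S)=\rk_V(X\cup S)-\rk_V(S)=\dim V(S)|_X.\]
The function $\rk_V$ is submodular, and $\rk_V(X\mid S)$ is non-increasing in $S$. A {\em $t$-random\/} subset $Y_t$ of $\Omega$ contains each point independently with probability $t$. It models the unerased positions on a channel with erasure probability $1-t$. We put
\[\rho_V(t)=\Ex\rk_V(Y_t)/|\Omega|,\]
and we note that
\begin{equation}\label{Ecomp}
\rho_T(t)\leq\rho_V(t)+[T:V]/|\Omega|
\end{equation}
for all subspaces $T,V$ of $\bbF^\Omega$.

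Now let $C$ be a $G$-code. Differentiating and using transitivity, we get the area theorem \cite{akb} in the form
\[\rho_C'(t)=h_C(t):=\Pr\big[\rk_C(\{0\}\mid Y_t\sm\{0\})=1\big].\]
The function $h_C$ is non-increasing, with values in $[0,1]$. So $\rho_C$ is concave, non-decreasing, and $1$-Lipschitz, with $\rho_C(0)=0$ and $\rho_C(1)=R(C)$. The probability that a given symbol cannot be recovered from the symbols in $Y_t$ equals $(1-t)h_C(t)$.

A sequence of $G_i$-codes $C_i$ over fields $\bbF_i$, with $R(C_i)\to R\in(0,1)$, is said to {\em achieve capacity\/} if $h_{C_i}(t)\to0$ for every $t\in(R,1)$. This is the notion of achieving capacity under symbol-MAP decoding used in \cite{kkmpsu,kcp}. We define
\[\gap(C)=R(C)-\rho_C(R(C))\geq 0.\]

\begin{lem}\label{Lgap}
The sequence $(C_i)$ achieves capacity if and only if $\gap(C_i)\to0$.
\end{lem}
\bpf
We have $\gap(C_i)=\int_{R(C_i)}^1h_{C_i}(t)\,dt$, where the integrand is bounded, non-negative, and non-increasing.
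\epf

We will use the following two forms of Shearer's lemma \cite{cgfs}.

\begin{lem}\label{Lshear}
Let $\phi$ be a non-decreasing function on the subsets of a finite set $\Omega$, with $\phi(\emptyset)=0$, and let $X_1,\ldots,X_N\subseteq\Omega$.\\
(i) If $\phi$ is supermodular and every point is in at most $k$ of the $X_j$, then $\sum_j\phi(X_j)\leq k\phi(\Omega)$.\\
(ii) If $\phi$ is submodular and every point is in at least $k$ of the $X_j$, then $\sum_j\phi(X_j)\geq k\phi(\Omega)$.
\end{lem}
\bpf
Order $\Omega$, and let $\phi_x\geq0$ be the increase of $\phi$ when $x$ is added to the set of its predecessors. Then $\sum_x\phi_x=\phi(\Omega)$. Adding the points of $X$ in order shows that $\phi(X)\leq\sum_{x\in X}\phi_x$ in case (i), and that $\phi(X)\geq\sum_{x\in X}\phi_x$ in case (ii).
\epf

\section{\label{Ses}Equally-spaced polynomials}
In this section, we describe the obstruction. Let $K\leq G$ and let $B$ be a $K$-code. We write $B^G$ for the $G$-code of all words $c$ such that $(c_{x+k})_{k\in K}\in B$ for every $x\in G$. It is a direct sum of copies of $B$, one on each coset of $K$. Hence $\rho_{B^G}=\rho_B$, and (\ref{Ecomp}) gives the following.

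\begin{prop}\label{Pupper}
For every $G$-code $C$, every $K\leq G$, and every $K$-code $B$, we have $\rho_C(t)\leq\rho_B(t)+[C:B^G]/n$.
\end{prop}

Suppose that $G=\bbZ_n$ and $n=dk$, and let $K$ be the subgroup of order $d$. Let $B=B_u$ have parity-check polynomial $u(y)\mid y^d-1$. Writing a word as $c(x)=\sum_{j\in[k]}x^jc_j(x^k)$, we see that $B^G$ is the cyclic code whose parity-check polynomial is the equally-spaced polynomial $u(x^k)$. These are the product codes of \cite[Section VI]{holl}. So if $C$ has parity-check polynomial $f$, then
\begin{equation}\label{Egcd}
\dim(C\cap B^G)=\deg\gcd(f(x),u(x^{n/d})).
\end{equation}

Returning to general $G$, we define
\[\rho_C^{(D)}(t)=\min_{|K|\leq D,\ B}\Big(\rho_B(t)+\frac{[C:B^G]}{n}\Big),\qquad
\Delta_d(C)=\max_{|K|=d,\ B}\Big(\frac{\dim(C\cap B^G)}{n}-\rho_B(R(C))\Big),\]
where $K$ runs through subgroups of $G$ and $B$ through $K$-codes. We put $\Delta_d(C)=0$ if $d\nmid n$. Taking $B=0$ shows that $\Delta_d(C)\geq0$. Note that
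\begin{equation}\label{EDelta}
R(C)-\rho^{(D)}_C(R(C))=\max_{d\leq D}\Delta_d(C),
\end{equation}
and that $\rho_C^{(1)}(t)=\min(t,R(C))$. By Proposition~\ref{Pupper}, $\rho_C\leq\rho_C^{(D)}$ and $\gap(C)\geq\Delta_d(C)$.

The next example shows that \cite[Conjecture 33]{kkmpsu} fails, even for cyclic codes. It is simple enough that it may have been noticed before.

\begin{exa}\label{Xconj}\rm
Let $m\geq2$ and $n=4^m-1$, and let $\xi$ be an element of order $n$ in $\bbF_{4^m}$. Let $T$ be the union of the binary cyclotomic cosets of $1,\ldots,m$ modulo $n$. Then $|T|\leq2m^2$, and a comparison of binary weights shows that $T\cap(-T)=\emptyset$. Let $C$ be the binary cyclic code whose parity-check polynomial has the zeros $\xi^a$ with $a\in(3\bbZ_n\cup(-T))\sm T$. By the BCH bound, both $C$ and $C^\perp$ have minimum distance greater than $m$. Let $B$ be the repetition code of length $3$. Then both $R(C)$ and $\dim(C\cap B^G)/n$ tend to $1/3$, while $\rho_B(1/3)=19/81$. So $\gap(C)\geq 8/81-o(1)$.
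\end{exa}

\section{\label{Sinf}Extrinsic codes and influences}
In this section, we show that what the unerased symbols reveal about a bounded set of positions depends essentially on a bounded part of the erasure pattern. We fix constants $\tau,\chi>0$, a $G$-code $W$, and a number $t$ such that
\begin{equation}\label{Egood}
\tau\leq t\leq1-\tau,\qquad -h_W'(t)\leq\chi.
\end{equation}
We write $Y=Y_t$ and $\rk=\rk_W$. For $j\neq0$, the {\em influence\/} of $j$ is
\[\iota(j)=\Pr\big[\rk(\{0\}\mid Y\sm\{0,j\})=1\mbox{ and }\rk(\{0\}\mid(Y\sm\{0\})\cup\{j\})=0\big],\]
and we put $\iota(0)=0$. Differentiating $h_W$ coordinate by coordinate (the Margulis--Russo formula), we find that
\begin{equation}\label{Erusso}
\sum_{j\in G}\iota(j)=-h_W'(t)\leq\chi.
\end{equation}
For $X,S\subseteq G$, we define the {\em extrinsic code\/}
\[U_X(S)=W(S\sm X)|_X\subseteq\bbF^X.\]
It consists of the patterns on $X$ that remain possible once the positions of $S$ outside $X$ are known to be zero. It shrinks as $S$ grows.

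\begin{lem}\label{Linf}
If $j\notin X$, then $\Pr[U_X(Y\cup\{j\})\neq U_X(Y\sm\{j\})]\leq\tau^{-|X|}\sum_{x\in X}\iota(j-x)$.
\end{lem}
\bpf
Let $X=\{x_1,\ldots,x_m\}$, $X_a=\{x_1,\ldots,x_{a-1}\}$, and $S=Y\sm(X\cup\{j\})$. The two extrinsic codes are nested. So if they differ, then $\rk(X\mid S\cup\{j\})<\rk(X\mid S)$, and by the chain rule there is an $a$ with
\[\rk(\{x_a\}\mid S\cup X_a)=1,\qquad\rk(\{x_a\}\mid S\cup X_a\cup\{j\})=0.\]
For fixed $a$, this event is independent of the event $Y\cap X=X_a$, which has probability at least $\tau^m$. The two events together imply the translate by $x_a$ of the event that defines $\iota(j-x_a)$. Now sum over $a$.
\epf

The proof of the next lemma is Friedgut's \cite{fri}. It uses hypercontractivity in the following form \cite[Theorem 10.21]{od}: there is a constant $\kappa=\kappa(\tau)$ such that $\|\psi\|_4\leq\kappa^k\|\psi\|_2$ for every real polynomial $\psi$ of degree at most $k$ in the indicator variables of the events $j\in Y$.

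\begin{lem}\label{Ljunta}
For all $m\geq1$ and $\delta>0$ there is a number $\theta=\theta(m,\delta,\tau,\chi)>0$ with the following property. Let $|X|=m$, let $J\subseteq G$ contain every $j$ with $\iota(j)\geq\theta$, and let $X+J\subseteq Q\subseteq G$. If $Y'$ is obtained from $Y$ by resampling the positions outside $Q$, then $\Pr[U_X(Y)\neq U_X(Y')]\leq\delta$.
\end{lem}
\bpf
Let $\cA$ be a set of subspaces of $\bbF^X$, and let $\phi(Y)$ be the indicator of the event $U_X(Y)\in\cA$. Put $p_j=\Pr[\phi(Y\cup\{j\})\neq\phi(Y\sm\{j\})]$ and $\alpha=m\tau^{-m}$. Then $p_j=0$ for $j\in X$. By Lemma~\ref{Linf} and (\ref{Erusso}), we have $\sum_jp_j\leq\alpha\chi$, and $p_j\leq\alpha\theta$ for $j\notin Q$.

Let $\phi=\sum_{S\subseteq G}\phi_S$ be the orthogonal (Fourier) decomposition of $\phi$, and put $\psi_j=\sum_{S\ni j}\phi_S$. This is $\phi$ minus its average over position $j$. So $|\psi_j|\leq1$, and $\psi_j$ vanishes outside an event of probability $p_j$. It follows that
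\[\sum_S|S|\,\|\phi_S\|_2^2=\sum_j\|\psi_j\|_2^2\leq\alpha\chi.\]
Let $\psi_{j,k}$ be the part of $\psi_j$ of degree at most $k$. By H\"older's inequality and hypercontractivity,
\[\|\psi_{j,k}\|_2^2=\Ex\psi_j\psi_{j,k}\leq\|\psi_j\|_{4/3}\,\kappa^k\|\psi_{j,k}\|_2,\]
so that $\|\psi_{j,k}\|_2^2\leq\kappa^{2k}p_j^{3/2}$. Treating the sets with $|S|>k$ and with $|S|\leq k$ separately, we obtain
\[\Pr[\phi(Y)\neq\phi(Y')]=2\sum_{S\not\subseteq Q}\|\phi_S\|_2^2\leq2\alpha\chi\Big(\frac1k+\kappa^{2k}\sqrt{\alpha\theta}\Big).\]
Choose first $k$ and then $\theta$ so that this is at most $\delta/2$. Finally, put each of the finitely many possible values of $U_X$ into $\cA$ independently with probability $1/2$. Two distinct values are then separated with probability $1/2$, and the lemma follows.
\epf

We also need the set function
\[g(X)=\Ex\rk(Y\cap X\mid Y\sm X)=\Ex\big(\rk(Y)-\rk(Y\sm X)\big).\]
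It is non-decreasing, supermodular, and translation invariant, with $g(\emptyset)=0$, $g(X)\leq|X|$, and $g(G)=n\rho_W(t)$. Lemma~\ref{Lshear}(i), applied to the $n$ translates of a non-empty set $X$, gives
\begin{equation}\label{Eg}
g(X)/|X|\leq\rho_W(t).
\end{equation}

\section{\label{Sbox}The extrinsic code on a box}
In this section, we show that on a suitable bounded set, the random extrinsic code can be replaced by a single fixed code. We consider a sequence of $G_i$-codes $W_i$ over fields $\bbF_i$, together with numbers $t_i$, such that (\ref{Egood}) holds for all $i$ with the same $\tau$ and $\chi$. We will pass to a subsequence where needed. The functions $\iota$ and $g$ belonging to $(W_i,t_i)$ are denoted by $\iota_i$ and $g_i$.

First, we collect the influential positions in one group. Let $H$ be the free abelian group on $e_1,e_2,\ldots$. List the elements of $G_i$ in order of non-increasing influence, and let $\pi_i:H\to G_i$ be the homomorphism that maps $e_s$ to the $s$th element of the list (or to $0$ if $s>|G_i|$). By (\ref{Erusso}),
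\begin{equation}\label{EJ}
\{j\in G_i\mid\iota_i(j)\geq\theta\}\subseteq\{\pi_i(e_s)\mid s\leq\chi/\theta\}.
\end{equation}
Since $H$ is countable, we may assume that for each $a\in H$, either $\pi_i(a)=0$ for all large $i$, or $\pi_i(a)\neq0$ for all large $i$. The elements of the first kind form a subgroup $H_0$, and we put $\Gamma=H/H_0$.

A finitely generated subgroup $\Lambda$ of $\Gamma$ is the image of a finitely generated subgroup $H'$ of $H$, and $H'\cap H_0$ is again finitely generated. So for large $i$, the map $\pi_i$ induces a homomorphism $\Lambda\to G_i$. On any given finite subset of $\Lambda$, this homomorphism is injective, and agrees with the one obtained from any other fixed choice of $H'$, once $i$ is large. We therefore regard a finite subset of $\Gamma$ as a subset of $G_i$ for large $i$. After passing to a further subsequence, we may assume that $g_\infty(X)=\lim_ig_i(X)$ exists for every finite $X\subseteq\Gamma$. We put
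\[r=\sup\{g_\infty(X)/|X|\ :\ X\subseteq\Gamma\mbox{ finite and non-empty}\}.\]

Write a finitely generated subgroup of $\Gamma$ as $\Lambda=K\times\bbZ^s$, with $K$ finite and $s\geq0$. We call a set $P=K\times[L]^s$ a {\em box\/} in $\Lambda$. For a finite non-empty set $X\subseteq\Lambda$, the box $P$ contains $(1-o(1))|P|$ translates of $X$ as $L\to\infty$. So Lemma~\ref{Lshear}(i) gives $g_\infty(P)/|P|\geq(1-o(1))g_\infty(X)/|X|$. Hence $r$ is also the supremum of $g_\infty(P)/|P|$ over all boxes.

\begin{lem}\label{Lbox}
Let $0<\eta<1$. There is a box $P=K\times[L]^s$ in $\Gamma$ such that, for every large $i$, there is a subspace $V$ of $\bbF_i^P$ that is invariant under translation by $K$ and satisfies
\[\Ex[U_P(Y_{t_i}):V]\leq\eta|P|,\qquad\rho_V(t_i)\leq\rho_{W_i}(t_i)+\eta,\]
where $U_P$ is the extrinsic code of $W_i$.
\end{lem}
\bpf
Choose an integer $M\geq1$, and then $\gamma,\delta>0$, such that
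\begin{equation}\label{Eparam}
(1-\eta)^M+2M^2\gamma+M\delta\leq\eta.
\end{equation}
Choose a box $P$, in a subgroup $\Lambda$, such that $g_\infty(P)>(r-\gamma)m$, where $m=|P|$. Let $\theta=\theta(m,\delta,\tau,\chi)$ be as in Lemma~\ref{Ljunta}, and let $J$ be the image in $\Gamma$ of $\{e_k\mid k\leq\chi/\theta\}$. The proof has four steps.

1. (A larger set.) Let $\Lambda'$ be the group generated by $\Lambda$ and $J$. Translates of $P$ tile $\Lambda$, hence they tile $\Lambda'$. Take a box in $\Lambda'$, let $P_1,\ldots,P_N$ be the tiles that meet it, and let $Q$ be their union. Call $P_j$ {\em deep\/} if $P_j+J\subseteq Q$. A tile that is not deep lies within bounded distance of the boundary of the box. So we can take the box so large that at least half of the tiles are deep.

By the definition of $r$, we have $g_\infty(Q)\leq rNm<Ng_\infty(P)+\gamma Nm$. So for large $i$,
\begin{equation}\label{EQ}
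g_i(Q)-Ng_i(P)\leq\gamma Nm.
\end{equation}
We fix such an $i$, work in $G_i$, and drop the index $i$.

2. (A fraction of the tiles reveals almost as much as all of them.) Give each tile an independent uniform label in $[0,1]$. For $0\leq v\leq1$, let $S_j(v)$ consist of $Y\sm Q$ and the points of $Y$ in the tiles other than $P_j$ with label at most $v$. Put
\[\mu_j(v)=\Ex\rk(Y\cap P_j\mid S_j(v)).\]
Then $\mu_j$ is non-increasing and $\mu_j(1)=g(P)$. Revealing the tiles in the order of their labels, we get $g(Q)=\sum_j\int_0^1\mu_j(v)\,dv$. So by (\ref{EQ}),
\[\frac1M\sum_{j=1}^N\big(\mu_j(1/M)-g(P)\big)\leq\gamma Nm.\]
All terms are non-negative. Hence there is a deep tile $P_j$ with
\begin{equation}\label{Emu}
\mu_j(1/M)\leq g(P)+2M\gamma m.
\end{equation}
After translating $Q$, we may assume that $P_j=P$.

3. (Independent looks.) Let $Y^1,\ldots,Y^M$ be $t$-random subsets of $G$ that coincide outside $Q$ and are independent inside $Q$. Give each tile other than $P$ an independent uniform colour from $\{1,\ldots,M\}$. Let $S^a$ consist of $Y^a\sm Q$ and the points of $Y^a$ in the tiles of colour $a$, and put $S=S^1\cup\cdots\cup S^M$. Then $S^a$ is distributed as $S_j(1/M)$, and $S$ is distributed as $Y\sm P$. Let $Y^0$ be a $t$-random subset of $P$, independent of everything else.

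The code $U_P(S^a)$ contains both $U_P(Y^a)$ and $U_P(S)$. Restricting to $Y^0$, we find that
\[\dim\Big(\sum_aU_P(Y^a)\Big)\Big|_{Y^0}\leq\rk(Y^0\mid S)+\sum_a\big(\rk(Y^0\mid S^a)-\rk(Y^0\mid S)\big).\]
By (\ref{Emu}), the right-hand side has expectation at most $g(P)+2M^2\gamma m$.

Now resample each $Y^a$ outside $Q$, independently for different $a$. The resulting sets are independent, so their extrinsic codes $U^1,\ldots,U^M$ on $P$ are independent copies of $U=U_P(Y)$. Since $P$ is deep, (\ref{EJ}) and Lemma~\ref{Ljunta} show that $\Pr[U^a\neq U_P(Y^a)]\leq\delta$. We conclude that
\begin{equation}\label{Esum}
\Ex\dim(U^1+\cdots+U^M)|_{Y^0}\leq g(P)+(2M^2\gamma+M\delta)m.
\end{equation}

4. (Choice of $V$.) For a subspace $V$ of $\bbF^P$, put $\Phi(V)=\Ex\dim(U\cap V)-\eta\dim V$. This function takes finitely many values, and
\[\Phi(V+V')+\Phi(V\cap V')\geq\Phi(V)+\Phi(V').\]
So the sum of two maximizers of $\Phi$ is a maximizer, and there is a unique largest maximizer $V$. The distribution of $U$ is invariant under $K$, hence $V$ is invariant under $K$. The inequality $\Phi(V)\geq\Phi(\bbF^P)$ gives $\Ex[U:V]\leq\eta m$, which is the first claim.

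For a subspace $V'$ of $V$, the inequality $\Phi(V)\geq\Phi(V')$ says that
\[\Ex\big(\dim(V'+(U\cap V))-\dim V'\big)\geq\eta(\dim V-\dim V').\]
By induction on $M$, the expected codimension of $\sum_{a=1}^M(U^a\cap V)$ in $V$ is therefore at most $(1-\eta)^Mm$. Together with (\ref{Esum}) and (\ref{Eparam}), this gives
\[m\rho_V(t)=\Ex\dim V|_{Y^0}\leq g(P)+\eta m.\]
The second claim now follows from (\ref{Eg}).
\epf

\section{\label{Ssub}From boxes to subgroups}
Next, we remove the factor $[L]^s$ from the box. The idea is that a constraint that holds at every translate removes almost all of the component of $\bbF[K]$ on which it acts.

\begin{lem}\label{Lsub}
Let $0<\beta<1$ and $K\leq G$, and let $L^*\geq\max(L,2sL/\beta)$. Suppose that $P^*=K\times[L^*]^s$ is embedded in $G$ by a homomorphism $K\times\bbZ^s\to G$ that is the identity on $K$. Let $P=K\times[L]^s$, and let $V$ be a $K$-invariant subspace of $\bbF^P$. Let $Z$ be a random subspace of $\bbF^G$, with a translation-invariant distribution, such that $\Ex[Z|_P:V]\leq\beta^2|P|$. Then there is a $K$-code $B$ such that
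\[\rho_B\leq\rho_V+\beta,\qquad\Ex[Z:B^G]\leq2\beta n.\]
\end{lem}
\bpf
Put $A=\bbF[K]$, $\Omega=[L]^s$, and $\Omega^*=[L^*]^s$. We identify $\bbF^P$ with $A^\Omega$ and $\bbF^{P^*}$ with $A^{\Omega^*}$. Then $V$ is an $A$-submodule, so it is the direct sum of its components with respect to (\ref{Ering}).

1. (Choice of $B$.) For $1\leq a\leq b$ and $k\in[e]$, put
\[\delta_{a,k}=\frac{\dim(V\cap z^kA_a^\Omega)-\dim(V\cap z^{k+1}A_a^\Omega)}{|\Omega|\dim\bbF_a}.\]
Multiplication by $z$ shows that $\delta_{a,k}\leq\delta_{a,k+1}$ when $k+1<e$. Let $k_a$ be the number of $k$ with $\delta_{a,k}<1-\beta$, and let $B=\prod_az^{k_a}A_a$. Since $\delta_{a,k}\geq1-\beta$ for $k\geq k_a$, we have $[B^\Omega:V]\leq\beta|P|$. So by (\ref{Ecomp}), $\rho_B=\rho_{B^\Omega}\leq\rho_V+\beta$.

2. (Leading terms.) Choose a composition series $A=\cI_0\supset\cI_1\supset\cdots\supset\cI_\ell=0$ with $\cI_w=B$ for some $w$. Each step replaces one factor $z^kA_a$ by $z^{k+1}A_a$, and $k<k_a$ in the first $w$ steps. Order $\bbZ^s$ lexicographically. For a finite set $\Sigma\subseteq\bbZ^s$, an $\bbF$-subspace $T$ of $A^\Sigma$, and $y\in\Sigma$, let $d_{v,y}(T)$ be the dimension of the image in $\cI_{v-1}/\cI_v$ of
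\[\{c_y\mid c\in T\cap\cI_{v-1}^\Sigma,\ c_{y'}\in\cI_v\mbox{ for all }y'<y\}.\]
These numbers are the dimensions of the successive quotients of a filtration of $T$, so
\begin{equation}\label{Ed}
\sum_{v,y}d_{v,y}(T)=\dim T,\qquad\sum_{v\leq w}\sum_yd_{v,y}(T)=[T:B^\Sigma].
\end{equation}
Moreover, $d_{v,y}(T)$ is non-decreasing in $T$, and it does not decrease if $T$ is restricted to a subset of $\Sigma$ that contains $y$.

Since $V$ is a module and $\cI_{v-1}/\cI_v$ is simple, $d_{v,y}(V)$ is either $0$ or $\dim(\cI_{v-1}/\cI_v)$. Let $N_v=\{y\in\Omega\mid d_{v,y}(V)=0\}$. If step $v$ replaces $z^kA_a$, then $|N_v|=(1-\delta_{a,k})|\Omega|$. Hence $|N_v|>\beta|\Omega|$ for $v\leq w$. For every $\bbF$-subspace $T$ of $A^\Omega$, we have $d_{v,y}(T\cap V)=0$ when $y\in N_v$, and therefore
\begin{equation}\label{Elead}
\sum_{v\leq w}\sum_{y\in N_v}d_{v,y}(T)\leq\sum_{v,y}\big(d_{v,y}(T)-d_{v,y}(T\cap V)\big)=[T:V].
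\end{equation}

3. (Averaging.) Let $T^*=Z|_{P^*}$, and let $x\in\bbZ^s$ satisfy $\Omega+x\subseteq\Omega^*$. The restriction of $T^*$ to $\Omega+x$, translated back to $\Omega$, is distributed as $Z|_P$. The order on $\bbZ^s$ is translation invariant, so (\ref{Elead}) gives
\begin{equation}\label{Ex}
\sum_{v\leq w}\sum_{y\in N_v}\Ex d_{v,y+x}(T^*)\leq\beta^2|P|.
\end{equation}
Call $y^*\in\Omega^*$ {\em inner\/} if all its coordinates are between $L-1$ and $L^*-L$. Sum (\ref{Ex}) over the at most $|\Omega^*|$ admissible $x$. For inner $y^*$, the term $\Ex d_{v,y^*}(T^*)$ then occurs $|N_v|>\beta|\Omega|$ times. So
\[\sum_{v\leq w}\ \sum_{y^*\ \mathrm{inner}}\Ex d_{v,y^*}(T^*)\leq\frac{|\Omega^*|\beta^2|P|}{\beta|\Omega|}=\beta|P^*|.\]
At most $\beta|\Omega^*|$ points are not inner, and each of them contributes at most $|K|$ to the second sum in (\ref{Ed}). Hence $\Ex[T^*:B^{\Omega^*}]\leq2\beta|P^*|$.

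Finally, for a set $X$ of cosets of $K$, let $\phi(X)$ be the expected dimension of the image of $Z$ in the direct sum of the spaces $\bbF^K/B$ belonging to the cosets in $X$. Then $\phi$ is non-decreasing, submodular, and translation invariant. Lemma~\ref{Lshear}(ii), applied to the translates of $\Omega^*$ in $G/K$, gives
\[\Ex[Z:B^G]=\phi(G/K)\leq\frac{n}{|P^*|}\,\phi(\Omega^*)\leq2\beta n.\]
This completes the proof.
\epf

The last two lemmas combine as follows.

\begin{prop}\label{Plocal}
Let $\eps>0$ and $0<t'<t''<1$. There is an integer $D$ such that for every $G$, every $\bbF$, and every $G$-code $W$, there are $t\in[t',t'']$, a subgroup $K$ of order at most $D$, and a $K$-code $B$ with
\[\Ex[W(Y_t):B^G]\leq\eps n,\qquad\rho_B(t)\leq\rho_W(t)+\eps.\]
\end{prop}
\bpf
We may assume that $\eps<1$. Suppose that for every $i$ there is a $G_i$-code $W_i$ for which the conclusion fails with $D=i$. By the mean value theorem, there is a $t_i\in[t',t'']$ with $-h_{W_i}'(t_i)\leq1/(t''-t')$. So (\ref{Egood}) holds with $\tau=\min(t',1-t'')$ and $\chi=1/(t''-t')$.

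Put $\beta=\eps/2$. Pass to a subsequence as in Section~\ref{Sbox}, and apply Lemma~\ref{Lbox} with $\eta=\beta^2$ to get a box $P=K\times[L]^s$. Fix $L^*\geq\max(L,2sL/\beta)$. Take $i\geq|K|$ so large that Lemma~\ref{Lbox} provides a subspace $V$, and that $K\times[L^*]^s$ is embedded in $G_i$.

The random subspace $Z=W_i(Y_{t_i})$ has a translation-invariant distribution, and $Z|_P\subseteq U_P(Y_{t_i})$. So Lemma~\ref{Lsub} applies. It gives a $K$-code $B$ with $\Ex[Z:B^{G_i}]\leq\eps|G_i|$ and
\[\rho_B(t_i)\leq\rho_V(t_i)+\beta\leq\rho_{W_i}(t_i)+\beta^2+\beta\leq\rho_{W_i}(t_i)+\eps.\]
This contradicts the choice of $W_i$.
\epf

\section{\label{Sclass}Classification}
We can now prove our main result. For $G=\bbZ_n$ it is formula (\ref{Eintro}), by (\ref{Egcd}).

\begin{teor}\label{Tmain}
For every $\eps>0$ there is an integer $D=D(\eps)$ with the following property. Let $\bbF$ be any field, and let $G$ be a finite abelian group whose Sylow $p$-subgroup is cyclic if $\bbF$ has characteristic $p>0$. Then every $G$-code $C$ over $\bbF$ satisfies
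\[\rho_C^{(D)}(t)-\eps\leq\rho_C(t)\leq\rho_C^{(D)}(t)\qquad(0\leq t\leq1).\]
\end{teor}
\bpf
The upper bound is Proposition~\ref{Pupper}. For the lower bound, let $\lambda=1/N$, where $N\geq3$ is an integer with $8\lambda\leq\eps$. Both $\rho_C$ and $\rho_C^{(D)}$ are $1$-Lipschitz. So it suffices to prove the bound with $4\lambda$ in place of $\eps$ at the points $t=2\lambda,3\lambda,\ldots,1-\lambda$. For each of these $t$, apply Proposition~\ref{Plocal} to the interval $[t-\lambda,t]$, with $\lambda^2$ in place of $\eps$. Let $D$ be the largest of the resulting integers, and fix one of these $t$.

We apply the proposition not to $C$, but to a subcode that accounts for almost all failures of the decoder. For a $G$-code $W$, put
\[\sigma(W)=\Ex\dim W(Y_t)=\dim W-n\rho_W(t).\]
Among the $G$-codes $W\subseteq C$, choose one that maximizes $\sigma(W)-\lambda\dim W$. Comparison with $C$ gives
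\begin{equation}\label{Ea}
\sigma(C)\leq\sigma(W)+\lambda n.
\end{equation}
Let $t_0\in[t-\lambda,t]$, $K$, and $B$ be provided by Proposition~\ref{Plocal} for $W$, and put $W'=W\cap B^G$. We can couple the random sets so that $Y_{t_0}\subseteq Y_t$, and then $W(Y_t)\subseteq W(Y_{t_0})$. Comparison of $W$ with $W'$ now gives
\[\lambda(\dim W-\dim W')\leq\sigma(W)-\sigma(W')=\Ex[W(Y_t):B^G]\leq\Ex[W(Y_{t_0}):B^G]\leq\lambda^2n.\]
Hence
\begin{equation}\label{Eb}
\dim W\leq\dim(C\cap B^G)+\lambda n.
\end{equation}
In addition,
\begin{equation}\label{Ec}
\rho_W(t)\geq\rho_W(t_0)\geq\rho_B(t_0)-\lambda^2\geq\rho_B(t)-2\lambda.
\end{equation}
From (\ref{Ea}), (\ref{Eb}), and (\ref{Ec}) we obtain
\begin{align*}
n\rho_C(t)=\dim C-\sigma(C)&\geq\dim C-\dim W+n\rho_W(t)-\lambda n\\
&\geq[C:B^G]+n\rho_B(t)-4\lambda n\ \geq\ n\rho_C^{(D)}(t)-4\lambda n,
\end{align*}
as required.
\epf

Taking $t=R(C)$ and using (\ref{EDelta}), we find that
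\begin{equation}\label{Egap}
\max_{d\leq D(\eps)}\Delta_d(C)\leq\gap(C)\leq\max_{d\leq D(\eps)}\Delta_d(C)+\eps.
\end{equation}
Recall also that $\gap(C)\geq\Delta_d(C)$ for every $d$. With Lemma~\ref{Lgap} and (\ref{Egcd}), this gives the classification.

\begin{teor}\label{Tclass}
Let $C_i$ be a $G_i$-code over $\bbF_i$, with $G_i$ and $\bbF_i$ as in Theorem~\ref{Tmain}, and suppose that $R(C_i)\to R\in(0,1)$. Then $(C_i)$ achieves capacity if and only if $\Delta_d(C_i)\to0$ for every fixed $d$.

In particular, let $C_i$ be cyclic of length $n_i$, with parity-check polynomial $f_i$. Then $(C_i)$ achieves capacity if and only if, for every $d\geq1$ and $\eps>0$, the inequality
\[\deg\gcd\big(f_i(x),u(x^{n_i/d})\big)\leq\big(\rho_{B_u}(R)+\eps\big)n_i\]
holds for all large $i$ with $d\mid n_i$ and all divisors $u(y)$ of $y^d-1$ in $\bbF_i[y]$.
\end{teor}

\section{\label{Scases}Some families of codes}
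In this section, we apply the classification. All sequences of codes are assumed to have rates tending to some $R\in(0,1)$. Note that $\Delta_1(C)=0$ for every $C$.

\begin{cor}\label{Crough}
If the least prime factor of $n_i$ tends to infinity, then every sequence of cyclic codes of lengths $n_i$, over arbitrary fields, achieves capacity.
\end{cor}
\bpf
A fixed $d>1$ divides only finitely many $n_i$.
\epf

Over a fixed finite field, this corollary also follows from the criterion of \cite{kcp}, because the Frobenius map then has long orbits. That argument is not available when the field varies or has characteristic zero. In the language of \cite{holl}, the corollary concerns an arbitrary linear recurrence of order $k\approx Rn$ whose characteristic polynomial divides $x^n-1$, with $n$ a large prime, say. About $k+\eps n$ randomly chosen terms of a period then determine all but $o(n)$ of the others.

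Chebotarev's theorem states that every minor of the complex Fourier matrix of prime order is non-zero. This fails in positive characteristic; see \cite{ekl} for the connection with cyclic codes. The following approximate version holds over every field.

\begin{cor}\label{Ccheb}
For every $\eps>0$ there is a $D$ such that the following holds. Let $n>1$ have no prime factor up to $D$, let $\xi$ have order $n$ in some field, and let $S\subseteq\bbZ_n$ be arbitrary. If $T$ is a uniformly random subset of $\bbZ_n$ of size $|S|$, then with probability at least $1-\eps$, the matrix $(\xi^{ab})_{a\in S,b\in T}$ has rank at least $|S|-\eps n$.
\end{cor}
\bpf
The rows $(\xi^{ab})_{b\in\bbZ_n}$ with $a\in S$ span a cyclic code $C$ of dimension $|S|$. We can couple $T$ with $Y_{R(C)}$ so that their symmetric difference has expected size at most $\sqrt n$. So the expected corank is at most $n\,\gap(C)+\sqrt n$. By (\ref{Egap}), this is at most $\eps^2n$ when $D$ is large. Now apply Markov's inequality.
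\epf

Next, let $C_{n,q}$ be the irreducible cyclic code over $\bbF_q$ whose parity-check polynomial is the minimal polynomial of an element $\xi$ of order $n$, where $\gcd(n,q)=1$.

\begin{cor}\label{Cirr}
A sequence of codes $C_{n_i,q_i}$ achieves capacity if and only if the least prime factor of $n_i$ tends to infinity. The same holds for their duals, the maximal cyclic codes.
\end{cor}
\bpf
The condition is sufficient by Corollary~\ref{Crough}. Conversely, let $d$ be a prime that divides infinitely many $n_i$. If $d\mid n$, then $\xi^{n/d}$ is a zero of $u(y)=(y^d-1)/(y-1)$, so $C_{n,q}\subseteq B_u^G$. Here $B_u$ is the single parity-check code, and $\rho_{B_u}(t)=t-t^d/d$. Hence $\Delta_d(C_{n_i,q_i})\geq R^d/d-o(1)$ along a subsequence. For the duals, the identity $\rk_{C^\perp}(X)=|X|-\dim C+\rk_C(G\sm X)$ shows that $\gap(C^\perp)=\gap(C)$.
\epf

For reducible codes, small prime factors of the length are usually harmless. Suppose that $\gcd(n,q)=1$, and let $S(C)\subseteq\bbZ_n$ be the set of all $a$ for which $\xi^a$ is a zero of the parity-check polynomial of $C$.

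\begin{cor}\label{Cequi}
Let $C_i$ be cyclic of length $n_i$ over $\bbF_{q_i}$, with $\gcd(n_i,q_i)=1$.\\
(i) Suppose that for every fixed $d$, and for the $i$ with $d\mid n_i$, every residue class modulo $d$ contains $(R/d+o(1))n_i$ elements of $S(C_i)$. Then $(C_i)$ achieves capacity.\\
(ii) Suppose that $\ord_{n_i}(q_i)=o(n_i)$, and that each irreducible factor of $x^{n_i}-1$ is included in the parity-check polynomial of $C_i$ independently with probability $R$. Then $R(C_i)\to R$ and $\gap(C_i)\to0$ in probability.
\end{cor}
\bpf
Whether $\xi^a$ is a zero of $u(x^{n/d})$ depends only on $a$ modulo $d$, and it happens for $\deg u$ residue classes. So in case (i), the degree in (\ref{Egcd}) is $(R\cdot R(B_u)+o(1))n$. By concavity, $\rho_{B_u}(R)\geq R\,\rho_{B_u}(1)=R\cdot R(B_u)$. Hence $\Delta_d(C_i)\to0$.

In case (ii), the number of elements of $S(C)$ in a given residue class modulo $d$ is a sum of independent variables, one for each cyclotomic coset. It has mean $Rn/d$ and variance at most $n\,\ord_n(q)=o(n^2)$. By Chebyshev's inequality and the first part, $\Delta_d(C_i)\to0$ in probability for each $d$. Now use (\ref{Egap}).
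\epf

Equidistribution is not necessary, as the simplest case with a small prime factor shows.

\begin{exa}\rm
Consider binary cyclic codes of length $n=3\ell$, where the prime $\ell$ tends to infinity. Suppose that $S(C)$ contains a fraction $\alpha+o(1)$ of the multiples of $3$ and a fraction $\beta+o(1)$ of the other residues, so that $R=(\alpha+2\beta)/3$. Only the repetition code and the even-weight code of length $3$ impose a condition. By Theorem~\ref{Tclass}, the codes achieve capacity if and only if
\[\alpha\leq1-(1-R)^3\quad\mbox{and}\quad2\beta\leq3R-R^3.\]
For $R=1/2$, this means that $1/8\leq\alpha\leq7/8$.
\end{exa}

\section{\label{Sdis}Discussion and conclusions}
We have determined the expected rank of a random set of coordinates of an arbitrary cyclic code, up to an error $o(n)$, in terms of the common factors of its parity-check polynomial with equally-spaced polynomials. This gives a classification of the cyclic codes that achieve capacity on the erasure channel. The classification does not depend on whether the codes are standard, and it replaces the distance condition proposed in \cite{kkmpsu} by a condition that is both necessary and sufficient.

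Three questions are left open. First, our results concern the symbol erasure probability. The block erasure probability can be changed completely by adding a subcode of dimension $o(n)$, so a criterion for block decoding must be of a finer nature. Second, the limit argument in Section~\ref{Sbox} gives no explicit value for $D(\eps)$. Third, we do not know whether the codes $B^G$ are also the only obstruction on channels with errors. Our proof uses that the extrinsic codes are nested as more symbols are revealed, and this property is special to erasures.

\end{document}
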